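# A short proof of Fujimoto's conjecture by counting sign changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujimoto conjectured that a certain family of $3t$ polynomials of degree less than $2t$ is in general position. This implies that his bound on the number of hyperplanes omitted by the Gauss map of a complete minimal surface is sharp in every even dimension $m\ge4$. Katsuta recently proved the conjecture using weighted planar networks and hypergeometric summation. We give a self-contained proof of about one page. Its only tool is the fact that multiplying a nonzero real polynomial by $z-1$ increases the number of sign changes in its coefficients.

## 1. Introduction

Throughout, $t\ge1$ is an integer, $m=2t$ and $n=m-1$. A family of polynomials of degree at most $n$ is *in general position* if any $m$ of its members are linearly independent over $\mathbb C$.

**Theorem 1 (Fujimoto's conjecture).** *The $3t$ polynomials*
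$$
z^j\quad(0\le j<t),\qquad (z-1)^j\quad(t\le j\le n),\qquad z^{n-j}(z-1)^j\quad(0\le j<t)
$$
*are in general position.*

These are the polynomials $f_1,\dots,f_{3t}$ of [7, Conjecture 1.1], with the third family indexed by $j=3t-i$.

**Previous results.** Fujimoto [4] proved that if the Gauss map of a complete minimal surface in $\mathbb R^m$ is non-degenerate, then it omits at most $m(m+1)/2$ hyperplanes in general position. He showed that the bound is sharp in odd dimensions. In even dimensions he reduced sharpness to Theorem 1, which he checked by computer for $m\le16$ (see [3; 4, p. 384; 5, p. 198]).

Katsuta [7] proved Theorem 1 for all $t$. To my knowledge, his is the only previous proof. He constructs a planar network with explicit rational weights and identifies its path matrix with a block matrix of binomial coefficients. The identification takes four lemmas and uses the Saalschütz and Chu–Vandermonde summation formulas. The theorem then follows from the Lindström–Gessel–Viennot lemma and the existence of non-intersecting path families of positive weight.

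**What is new.** The contribution of this note is the proof in Sections 2 and 3. It shows directly that every nontrivial linear relation among the $3t$ polynomials has at least $m+1$ terms. It uses no determinants, networks, binomial identities or theory of total positivity, and it relies on no outside result. Section 4 is not needed for Theorem 1. It records, for completeness, the known deduction of the geometric consequence.

Lemma 2 below is the classical step in the proof of Descartes' rule of signs, going back to Segner and Gauss. Sign changes have been tracked through repeated multiplication by a linear factor in other problems on sparse polynomials. See D'Angelo–Kos–Riehl [2], Lebl–Peters [9] and Avendaño [1].

## 2. Sign changes

For a finite real sequence $w$, let $V(w)$ be the number of sign changes in $w$ after its zeros are deleted. The zero sequence has $V=0$. We identify a real polynomial $p$ with its sequence of coefficients, constant term first. We write $(p;w)$ for that sequence followed by $w$.

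We use two immediate facts.

**(a)** Putting a nonzero entry in front of a sequence raises $V$ by $0$ or $1$. Consequently, altering the first entry of a sequence changes $V$ by at most $1$.

**(b)** Replacing two adjacent entries by their sum does not raise $V$. Indeed, as far as signs are concerned, this deletes one or both of them.

**Lemma 2.** *For every real polynomial $p\neq0$ and every real sequence $w$, possibly empty,*
$$V\big((z-1)p;\,w\big)\ \ge\ V(p;w)+1 .$$

*Proof.* The coefficients of $q=(z-1)p$ are $q_i=p_{i-1}-p_i$, where $p_{-1}=0$. Split the nonzero coefficients of $p$ into maximal runs of equal sign. Let these runs begin at the indices $i_0<\dots<i_r$, so that $r=V(p)$.

At each such index $i$, the number $p_{i-1}$ is zero or opposite in sign to $p_i$, so $q_i$ has the sign of $-p_i$. The leading coefficient of $q$ comes after $q_{i_r}$. It equals the leading coefficient of $p$, so it has the sign of $p_{i_r}$. Thus $q$ has $r+2$ coefficients of alternating sign, and $V(q)\ge V(p)+1$.

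Since $p$ and $q$ have the same last nonzero coefficient, appending $w$ adds the same number of sign changes to both. ∎

## 3. Proof of Theorem 1

The polynomials are real, so it suffices to consider real linear relations. Take a nontrivial one and write it as
$$A+B+C=0,$$
where $A$, $B$ and $C$ are combinations of the first, second and third family, with $\alpha$, $\beta$ and $\gamma$ nonzero coefficients respectively. We must show that $\alpha+\beta+\gamma\ge m+1$.

Note that
$$\deg A<t,\qquad (z-1)^t\mid B,\qquad z^t\mid C .$$
If $B=0$, these conditions force $A=C=0$. This is impossible, because each family on its own is linearly independent: its members have distinct orders of vanishing at $0$ or at $1$. So $B\ne0$. Put $N=\deg B$. Then $t\le N\le n$, and $\deg C=N$ as well.

**Step 1: rewrite $C$ in degree $N$.** Put $u=(z-1)/z$. Then $C=z^ng(u)$, where the polynomial $g$ has degree less than $t$ and exactly $\gamma$ nonzero coefficients. Factor it as
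$$g(u)=(1-u)^d\,c(u),\qquad c(u)=\sum_k c_ku^k,\qquad c(1)\ne0 .$$
Since $1-u=1/z$, we have $C=z^{n-d}c(u)$. Letting $z\to\infty$ shows that $n-d=N$. Hence
$$C=\sum_k c_k\,z^{N-k}(z-1)^k. \tag{1}$$
Every term of (1) is divisible by $z^t$, because $\deg c\le t-1-d=N-t$.

Applying Lemma 2 $d$ times gives $\gamma-1\ge V(g)\ge V(c)+d$. That is,
$$\gamma-V(c)\ \ge\ m-N. \tag{2}$$

**Step 2: remove the factors $z-1$ one at a time.** Write $B=\sum_k b_k(z-1)^k$. Missing coefficients are taken to be zero, so $b_k=0$ for $k<t$ and $c_k=0$ for $k\ge t$. For $0\le j\le N$ put
$$Q_j=\sum_{k=j}^N\big(b_k+c_kz^{N-k}\big)(z-1)^{k-j}.$$
Then $\deg Q_j\le N-j$, $\;Q_0=B+C=-A$, and
$$Q_j-b_j-c_jz^{N-j}=(z-1)\,Q_{j+1}\qquad(0\le j<N). \tag{3}$$

No $Q_j$ is zero. For $j\ge t$, its leading coefficient is $b_N$. For $j<t$, we have $(z-1)^jQ_j\equiv B \pmod{z^t}$. Here $z^t\nmid B$, because $B$ is a nonzero multiple of $(z-1)^t$ of degree less than $2t$.

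Now consider the sequence
$$W_j=(Q_j;\,-c_j,-c_{j+1},\dots,-c_N),$$
in which $Q_j$ is listed by its coefficients of $1,z,\dots,z^{N-j}$. For $j<N$, subtract $b_j$ from the first entry of $W_j$. Then replace the coefficient of $z^{N-j}$ and its neighbour $-c_j$ by their sum. By (3), the result is
$$\big((z-1)Q_{j+1};\,-c_{j+1},\dots,-c_N\big).$$
By Lemma 2, this sequence has at least $V(W_{j+1})+1$ sign changes. So (a) and (b) give
$$
V(W_j)\ \ge\ \begin{cases}V(W_{j+1})+1&\text{if } b_j=0,\\[2pt] V(W_{j+1})&\text{if } b_j\ne0.\end{cases}
$$

Exactly $N+1-\beta$ of the numbers $b_0,\dots,b_{N-1}$ are zero. Therefore $V(W_0)\ge N+1-\beta$. On the other hand, $W_0=(-A;\,-c_0,\dots,-c_N)$, so $V(W_0)\le\alpha+V(c)$ by (a). Thus
$$\alpha+\beta+V(c)\ \ge\ N+1. \tag{4}$$

Adding (2) and (4) gives $\alpha+\beta+\gamma\ge m+1$. ∎

## 4. The consequence for Gauss maps

The construction in this section is Fujimoto's [3, 4]. See also Kawakami [8] and the appendix of [7].

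**Lemma 3.** *Let $\mathcal F$ be a finite family of at least $m$ polynomials of degree at most $n$ in general position, and let $E\subset\mathbb C$ be finite. Then there are distinct $a,b\notin E$ such that $\mathcal F$ remains in general position after adjoining the $m$ polynomials $(z-a)^l(z-b)^{n-l}$, $0\le l\le n$.*

*Proof.* Linearly independent polynomials have a Wronskian that is not identically zero. So we can choose $b\notin E$ at which every nonempty subfamily of $\mathcal F$ with at most $m$ members has nonzero Wronskian. After a translation we may assume $b=0$.

Take $k$ members of $\mathcal F$ and $r=m-k\ge1$ of the new polynomials, with exponents $l_1,\dots,l_r$. By the choice of $b$, the $k$ old polynomials together with $z^k,\dots,z^n$ form a basis of the polynomials of degree at most $n$. The new polynomials are
$$(z-a)^{l_i}z^{n-l_i}=\sum_{s=0}^n\binom{l_i}{s}(-a)^sz^{n-s}.$$
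The matrix $\big(\binom{l_i}{s}\big)_{1\le i\le r,\ 0\le s<r}$ is invertible, since column operations turn it into a Vandermonde matrix. Apply its inverse to the new polynomials, and divide the resulting polynomial of index $s$ by $(-a)^s$. This shows that, for $a\ne0$, their span contains polynomials
$$z^{n-s}+O(a)\qquad(0\le s<r).$$
As $a\to0$, these tend to $z^n,\dots,z^k$. Hence the $m$ chosen polynomials are independent for all sufficiently small $a\ne0$. There are only finitely many choices, so one $a\notin E$ works for all of them. ∎

**Corollary 4** (Katsuta [7]). *For every even $m\ge4$, there is a complete minimal surface in $\mathbb R^m$ whose Gauss map is non-degenerate and omits $m(m+1)/2$ hyperplanes in general position. The same holds for the complex Gauss map of a complete holomorphically immersed curve in $\mathbb C^m$.*

*Proof.* Start from the family of Theorem 1 and the set $\{0,1\}$, and apply Lemma 3 $t-1$ times. We obtain $3t+m(t-1)=m(m+1)/2$ polynomials in general position. All their zeros lie in a set $E$ of $m$ points.

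Since $t\ge2$, there are nonzero numbers $\lambda_0,\dots,\lambda_{t-1}$ with sum $0$. Let $h_1,\dots,h_m$ be the polynomials
$$z^l+\lambda_lz^{n-l},\qquad \sqrt{-1}\,\big(z^l-\lambda_lz^{n-l}\big)\qquad(0\le l<t).$$
They form a basis of the polynomials of degree at most $n$, and $\sum_k h_k^2=4z^n\sum_l\lambda_l=0$. The vector-valued form
$$\phi=\frac{(h_1,\dots,h_m)}{\prod_{e\in E}(z-e)}\,dz$$
has no zeros. It has a simple pole at each point of $E\cup\{\infty\}$.

By the Weierstrass representation [5, 6], $\operatorname{Re}\int\phi$ is a conformal minimal immersion of the universal cover of $\mathbb C\setminus E$ into $\mathbb R^m$. Its metric is $\frac12\sum_k|\phi_k|^2$, which is complete because of the poles. Its Gauss map is the lift of $(h_1:\dots:h_m)$, which is non-degenerate.

Expanding our $m(m+1)/2$ polynomials in the basis $h_1,\dots,h_m$ gives that many hyperplanes in general position. The Gauss map omits them, because the polynomials have no zeros outside $E$. The holomorphic immersion $\int\phi$ gives the example in $\mathbb C^m$ in the same way. ∎

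Since $\phi$ is rational, this minimal surface is pseudo-algebraic in the sense of [8].
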